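\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Weyl groups as cluster modular groups]{Kac--Moody Weyl groups as full cluster modular groups}
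\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inoue, Ishibashi and Oya embedded the Weyl group $W(\g)$ of a symmetrizable Kac--Moody algebra into the cluster modular group of a weighted quiver $Q_m(\g)$. We prove that the whole cluster modular group is $W(\g)\rtimes\Aut Q_m(\g)$ when $\g$ is indecomposable of infinite type and $m$ satisfies an explicit non-resonance condition. The same method realizes each such Weyl group as the entire cluster modular group of a weighted quiver. In indefinite type we determine the normalizer of $W(\g)$ for every $m$, and show that non-resonance cannot be dropped. We finally prove a converse to their construction: for any exchange matrix with primitive rows and columns, the peripheral subgroup is the Weyl group of a generalized Cartan matrix, possibly of infinite rank.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}
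The mutation sequences that return a weighted quiver $Q$ to itself, taken modulo those acting trivially, form the \emph{cluster modular group} $\Gamma_Q$ of Fock--Goncharov \cite{FG}. It is the symmetry group of the cluster ensemble $p\colon\mathcal A\to\mathcal X$, and it contains the finite group $\Aut Q$ of automorphisms of $Q$. The kernel of its action on $p(\mathcal A)$ is the \emph{peripheral subgroup} $P_Q$.

Let $\g$ be a symmetrizable Kac--Moody algebra with generalized Cartan matrix $C=(C_{st})_{s,t\in S}$. Throughout, $C$ is indecomposable and $|S|\ge2$. From an orientation of the Dynkin diagram, called a \emph{Coxeter quiver}, and an integer $m\ge2$, Inoue--Ishibashi--Oya build a weighted quiver $Q_m(\g)$ with vertex set $S\times\Z_m$. Their main theorem \cite[Theorem 1]{IIO} gives an embedding
\[
W(\g)\subset P_{Q_m(\g)}\subset\Gamma_{Q_m(\g)},
\]
and an equivariant embedding of the root lattice into the lattice $Z(\mathcal X)$ of monomial Casimirs. It extends the type $A$ constructions of \cite{ILP,GS16}, and further realizations were given in \cite{GS19,MOT}. These results produce subgroups of cluster modular groups. Our aim is to determine the groups themselves.

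\subsection{The full cluster modular group}
Define a matrix $C(z)$ by
\[
C(z)_{ss}=1+z,\qquad C(z)_{st}=C_{ts}\ \text{ if }t\to s,\qquad C(z)_{st}=zC_{ts}\ \text{ if }s\to t,
\]
with all other entries zero, and put $\chi(z)=\det C(z)$. For an acyclic orientation this is the Coxeter polynomial. We call $m$ \emph{non-resonant} if $\chi(\zeta)\neq0$ for every $m$-th root of unity $\zeta\ne1$. If the orientation is acyclic or $\det C\ne0$, then $\chi$ is a non-zero integer polynomial of degree at most $|S|$. In that case every $m$ whose prime factors exceed $|S|+1$ is non-resonant.

\begin{introthm}\label{t:main}
Fix any Coxeter quiver for $\g$, and let $m\ge2$ be non-resonant.
\begin{enumerate}
\item We have $P_{Q_m(\g)}=W(\g)$.
\item If $\g$ is of infinite (that is, affine or indefinite) type, then
\[
\Gamma_{Q_m(\g)}=W(\g)\rtimes\Aut Q_m(\g).
\]
\end{enumerate}
\end{introthm}

Part (2) can fail in finite type (Remark \ref{r:B2}). The theorem and its proof have the following consequences.

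\begin{introcor}\label{c:main}
Let $\g$ be of infinite type.
\begin{enumerate}
\item There is a weighted quiver without frozen vertices whose cluster modular group is exactly $W(\g)$.
\item For $\g=E_{10}$ we have $\Gamma_{Q_m(\g)}=W(E_{10})\times\Z_m$ for every $m\ge2$.
\item If $Q_m(\g)$ and $Q_{m'}(\g')$ are both non-resonant, for any choices of Coxeter quivers, then they are mutation-equivalent only if they are isomorphic.
\end{enumerate}
\end{introcor}

The proof uses the potentials $f_s$ through which the simple reflections act. Each is a sum of $m$ Laurent monomials. We show that, modulo $W(\g)$, any mutation loop permutes the potentials. We then evaluate them at the point where all variables of the final cluster equal $1$. Laurent positivity bounds the initial variables from below at this point. In infinite type, the inequality of arithmetic and geometric means then forces the two clusters to agree.

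\subsection{Resonant $m$ and general quivers}
One would like to remove the condition on $m$. The next theorem shows that this is impossible, and says what remains true. Let $\Aut^\circ Q_m(\g)$ consist of the automorphisms which permute the sets $\{s\}\times\Z_m$.

\begin{introthm}\label{t:all}
Let $\g$ be of indefinite type, with any Coxeter quiver and any $m\ge2$.
\begin{enumerate}
\item In $\Gamma_{Q_m(\g)}$, the normalizer of $W(\g)$ and the stabilizer of the root lattice both equal $W(\g)\rtimes\Aut^\circ Q_m(\g)$. The action of $\Gamma_{Q_m(\g)}$ on $Z(\mathcal X)$ has finite kernel.
\item Either both conclusions of Theorem \ref{t:main} hold, or $W(\g)$ has infinite index in $P_{Q_m(\g)}$.
\item For each $m\ge2$, the second alternative occurs for some simply-laced $\g$ with an acyclic Coxeter quiver.
\end{enumerate}
\end{introthm}

For $m\ge3$ the peripheral subgroup is nevertheless always a Weyl group. This follows from a general statement. Call a weighted quiver \emph{primitive} if each row and each column of its exchange matrix has greatest common divisor $1$.

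\begin{introthm}\label{t:general}
\begin{enumerate}
\item Let $Q$ be a connected primitive weighted quiver without frozen vertices. Then $P_Q$ is the Weyl group of a generalized Cartan matrix $\widetilde C$ with an at most countable, possibly empty, index set. It acts faithfully on $Z(\mathcal X)$, and $\Gamma_Q\to\Gamma_Q/P_Q$ splits.
\item The quiver $Q_m(\g)$ is primitive for $m\ge3$. For $m\ge4$, the matrix $C$ is a principal submatrix of $\widetilde C$, and $W(\g)$ is the corresponding parabolic subgroup of $P_{Q_m(\g)}$. It is the whole group if $\g$ is of finite type, and a direct factor if $\g$ is affine.
\end{enumerate}
\end{introthm}

No Donaldson--Thomas transformation or finiteness property is assumed here.

\subsection{A further problem}
We do not have a criterion in terms of the Coxeter quiver that decides between the alternatives in Theorem \ref{t:all}(2) for resonant $m$. Nor do we compute $\Gamma_{Q_m(\g)}$ in the second alternative, in the resonant affine case, or in finite type, where the braid group actions of \cite{GS19} enter.

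\subsection{Related topics}

\subsubsection*{Computations of cluster modular groups}
These groups are known for finite and Euclidean types \cite{ASS}, for surfaces \cite{BS}, and for doubly extended types \cite{KG}. Mizuno \cite{Miz} determined them for the $q$-Painlev\'e quivers, which gives the case $Q_2(A_1^{(1)})$ of Theorem \ref{t:main}. In type $A_n^{(1)}$ our quivers come from dimer models on a torus. The groups generated by local moves and geometric $R$-matrices of such models were computed in \cite{GI,GR}.

\subsubsection*{Log Calabi--Yau surfaces}
For exchange matrices of rank two, the fibres of $\mathcal X$ are surfaces, and their interior $(-2)$-curves give a Weyl group \cite{GHK2,Zh}. It appears as the kernel of restriction to a leaf in \cite[\S5.3]{Miz}. This picture is the model for Theorem \ref{t:general}.

\subsubsection*{Methods}
Lemma \ref{l:cycle} is a weighted form of \cite[Theorem 7.7]{GS16}, and the description of its reflection as a transposition appears in \cite{MOT}. Evaluating one cluster where another equals $1$ is the idea of unitary friezes \cite{GuS}. Ishibashi \cite{Ish} uses convexity of positive Laurent polynomials, and the potentials $f_s$, to find fixed points of finite subgroups. Proposition \ref{p:V} adapts the mutation invariance of upper bounds \cite{BFZ,GHK1} to seeds which are not coprime. Our twin vertices are a special case of the partners of \cite{GLS}.

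\subsection{Organization of the paper}
Section \ref{s:2} develops reflections for a general mutation class. Theorem \ref{t:main}, Corollary \ref{c:main} and Theorem \ref{t:all} are proved in \S\ref{s:3}, and Theorem \ref{t:general} in \S\ref{s:4}.

\section{Gradings and reflections in cluster algebra}\label{s:2}

\subsection{Seeds}
Our weighted quivers are connected, with at least two vertices and no frozen ones. Such a quiver is an integer matrix $\ve=(\ve_{ij})_{i,j\in I}$ together with coprime positive weights $d_i$ for which $(\ve_{ij}d_j)$ is skew-symmetric. We fix a mutation class of seeds $\bt=(\ve,(A_i)_{i\in I})$, taken up to relabeling, in a field $\cF=\C(A_i\mid i\in I)$. Put
\[
\cO(\bt)=\C[A_i^{\pm1}\mid i\in I],\qquad Y_k=p^*X_k=\prod_jA_j^{\ve_{kj}}.
\]
Under mutation at $k$ we have $Y'_k=Y_k^{-1}$ and
\begin{equation}\label{e:mut}
A_kA_k'=(1+Y_k)\prod_jA_j^{[-\ve_{kj}]_+},\qquad
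Y_i'=Y_i\bigl(1+Y_k^{-\sgn\ve_{ik}}\bigr)^{-\ve_{ik}}\quad(i\neq k).
\end{equation}
We use two general theorems.
\begin{enumerate}
\item[(F1)] Each cluster variable is a Laurent polynomial with non-negative integer coefficients in each cluster \cite{FZ,GHKK}.
\item[(F2)] A seed is determined by its cluster \cite{GSV}.
\end{enumerate}

The cluster modular group $\Gamma$ acts faithfully on $\cF$ \cite[\S2.3]{IIO}. We let $\phi$ act by $(\phi^{-1})^*$, so that $\Gamma$ acts from the left on $\cF$ and on the set of seeds. The stabilizer of a seed is the automorphism group of its quiver. The peripheral subgroup $P$ consists of the elements fixing all $Y_k$ of one, hence of every, seed.

Each cluster is a global chart on the positive part $\mathcal A(\R_{>0})$. Let $\one_\bt$ be the point where all variables of $\bt$ equal $1$.

\begin{lem}\label{l:unit}
A cluster variable $z$ which is a unit of $\cO(\bt)$ belongs to $\bt$. Consequently, for every cluster variable $z$, the value $z(\one_\bt)$ is a positive integer, and it equals $1$ only if $z$ belongs to $\bt$.
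\end{lem}

\begin{proof}
Write $z=c\prod A_k^{u_k}$ with $c\in\Z_{>0}$. Since $z\in\cO(\mu_k\bt)$ and $1+Y_k$ is not a unit there, we have $u_k\ge0$. Take a seed $\bt'$ containing $z$. Each $A_k$ with $u_k>0$ is a unit of $\cO(\bt')$. By the same argument it is a non-constant monomial in $\bt'$ with non-negative exponents and a positive integer coefficient. Comparing degrees and coefficients gives $z=A_k$ for some $k$. The second statement follows from (F1).
\end{proof}

\subsection{Gradings}
Let $\cG\subset\cF^*$ be the group generated by all cluster variables. It consists of positive functions, so it is torsion-free. A vector $\gamma\in\R^I$ with $\ve\gamma=0$ assigns degrees to the $A_i$ in such a way that all $Y_k$ have degree zero. By \eqref{e:mut}, every $F\in\cG$ is then homogeneous, and we write $\gamma(F)$ for its degree. Rescaling each $A_i$ by $e^{\gamma(A_i)}$ gives a map $a\mapsto e^\gamma a$ of $\mathcal A(\R_{>0})$ with
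\begin{equation}\label{e:flow}
F(e^\gamma a)=e^{\gamma(F)}F(a)\qquad(F\in\cG).
\end{equation}

Let $K$ be the space of these homomorphisms $\gamma\colon\cG\to\R$. Evaluation on any cluster identifies $K$ with the kernel of the corresponding exchange matrix. The group $\Gamma$ acts by $(\phi\gamma)(F)=\gamma(\phi^{-1}F)$, preserving the lattice of integer-valued $\gamma$. The map $\gamma\mapsto\prod_iX_i^{\gamma(A_i)/d_i}$ is an equivariant isomorphism $K\cong Z(\mathcal X)\otimes\R$.

\subsection{Roots and reflections}

\begin{definition}
Two vertices $i\ne j$ of a seed are \emph{twins} if $Y_i=Y_j$ and $d_i=d_j$, or equivalently if the transposition $(i\,j)$ is an automorphism of the quiver. The pair
\[
(\gamma,f)=(e_j-e_i,\ A_i/A_j)\in K\times\cG
\]
is then called a \emph{root}, and the element $r=(i\,j)$ of $P$ is its \emph{reflection}.
\end{definition}

The reflection is the substitution $A_k\mapsto f^{\gamma(A_k)}A_k$. Hence $\gamma(f)=-2$ and
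\begin{equation}\label{e:refl}
rF=f^{\gamma(F)}F\quad(F\in\cG),\qquad r\gamma'=\gamma'+\gamma'(f)\gamma\quad(\gamma'\in K).
\end{equation}
The next lemma describes a root in all other seeds.

\begin{lem}\label{l:sign}
For a root $(\gamma,f)$ and any seed $\bt$, exactly one of the following holds.
\begin{enumerate}
\item[(i)] $\gamma\ge0$ on the cluster of $\bt$, and $f$ is a non-unit of $\cO(\bt)$.
\item[(ii)] $\gamma\le0$ on the cluster of $\bt$, and $f^{-1}$ is a non-unit of $\cO(\bt)$.
\item[(iii)] $(\gamma,f)=(e_j-e_i,A_i/A_j)$ for twins $i,j$ of $\bt$.
\end{enumerate}
In particular, a root is determined by $\gamma$, and also by $\C^*f$.
\end{lem}

\begin{proof}
We have $f^{\gamma(A_k)}=rA_k/A_k\in\cO(\bt)$. This ring is normal, so $\gamma(A_k)>0$ implies $f\in\cO(\bt)$, and $\gamma(A_k)<0$ implies $f^{-1}\in\cO(\bt)$. Thus (i) or (ii) holds unless $f$ is a unit.

If $f$ is a unit, Lemma \ref{l:unit} and (F2) show that $r$ is an automorphism of the quiver of $\bt$. On the lattice of Laurent monomials, $r-1$ has rank one by \eqref{e:refl}. So $r$ is a transposition, and \eqref{e:refl} gives (iii).

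For the last assertion, apply the trichotomy in a seed where one of the two roots to be compared has the form (iii).
\end{proof}

\begin{lem}\label{l:cox}
Let $(\gamma_a,f_a)_{a\in\Pi}$ be roots such that $C_{ab}=-\gamma_a(f_b)$ is a generalized Cartan matrix. Suppose that the $\gamma_a$ are linearly independent, or that the $f_a$ are multiplicatively independent. Then the reflections $r_a$ generate the Weyl group of $(C_{ab})$, and the maps $\alpha_a\mapsto f_a$ and $\alpha_a^\vee\mapsto\gamma_a$ are equivariant.
\end{lem}

\begin{proof}
By \eqref{e:refl}, $r_af_b=f_bf_a^{-C_{ab}}$ and $r_a\gamma_b=\gamma_b-C_{ba}\gamma_a$. Suppose that $a\ne b$ and $C_{ab}C_{ba}\le3$. Then $\cG\otimes\mathbb Q$ is the direct sum of $\ker\gamma_a\cap\ker\gamma_b$ and the plane spanned by $f_a,f_b$. Both reflections fix the first summand and act on the second as on a rank two root space. So the Coxeter relations hold on $\cG$, and hence on $\cF$. There are no further relations, since a Weyl group acts faithfully on its root lattice and on its coroot lattice.
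\end{proof}

\begin{lem}\label{l:cycle}
Let $v_i$ $(i\in\Z_\ell,\ \ell\ge2)$ be distinct vertices of equal weight in a seed. Suppose that
\[
Y_{v_i}=\frac{\tau_{i-1}}{\tau_i},\qquad\tau_i=\frac{M_i}{A_{v_i}A_{v_{i+1}}},
\]
where the $M_i$ are monomials in the remaining variables, with no factor common to all of them. Then the indicator vector $\gamma$ of $\{v_i\}$ and $f=\sum_i\tau_i$ form a root.
\end{lem}

\begin{proof}
The rows of $\ve$ at the $v_i$ sum to zero. Since the weights agree, so do the columns, and $\gamma\in K$.

If $\ell=2$, mutation at $v_0$ makes $v_0,v_1$ twins, with $A'_{v_0}/A_{v_1}=f$ and $\gamma(A'_{v_0})=-1$.

If $\ell\ge3$, mutate at $v_i$. Then $\gamma(A'_{v_i})=0$, and \eqref{e:mut} gives
\[
\tau':=\tau_{i-1}+\tau_i=\frac{\gcd(M_{i-1},M_i)\,A'_{v_i}}{A_{v_{i-1}}A_{v_{i+1}}},\qquad
Y'_{v_{i-1}}=\frac{\tau_{i-2}}{\tau'},\qquad Y'_{v_{i+1}}=\frac{\tau'}{\tau_{i+1}}.
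\]
The $Y_{v_j}$ with $j\ne i,i\pm1$ do not change. So the other $\ell-1$ vertices satisfy the hypothesis with the same $\gamma$ and $f$, and we conclude by induction.
\end{proof}

\section{The cluster modular group of $Q_m(\g)$}\label{s:3}

\subsection{The quivers $Q_m(\g)$ and $\widehat Q_m(\g)$}
Let $S=\{1,\dots,n\}$, and let $(d_s)$ be the coprime positive integers for which $(d_sC_{st})$ is symmetric. The quiver $Q_m(\g)$ of \cite[\S3.2]{IIO} has vertices $v_i^s$ $(s\in S,\ i\in\Z_m)$ of weight $d_s$. Its exchange matrix is specified by
\begin{equation}\label{e:tau}
Y_i^s=\frac{\tau^s_{i-1}}{\tau^s_i},\qquad
\tau_i^s=\frac{1}{A_i^sA_{i+1}^s}\prod_{t\to s}(A_i^t)^{-C_{ts}}\prod_{s\to t}(A_{i+1}^t)^{-C_{ts}}.
\end{equation}
We call $I_s=\{v_i^s\mid i\in\Z_m\}$ the $s$-th \emph{cycle}.

To remove the automorphisms we also use a quiver $\widehat Q_m(\g)$. It has two more vertices $u_1,u_2$ of weight $1$, an arrow $u_1\to u_2$, and, for all $s$ and $j$, arrows $v_1^s\to u_j\to v_0^s$ of multiplicity $s$. The rows at the $v_i^s$ are still given by \eqref{e:tau}, once $\tau_0^s$ is multiplied by $(A_{u_1}A_{u_2})^{sd_s}$.

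A seed $\bs$ with one of these two quivers, together with its cycles, is called \emph{standard of length $m$}. Let $\gamma_s$ be the indicator vector of $I_s$, and put
\[
f_s=\sum_{i\in\Z_m}\tau_i^s,\qquad L(\bs)=\sum_s\R\gamma_s,\qquad L_+(\bs)=\sum_s\R_{\ge0}\gamma_s.
\]
By Lemma \ref{l:cycle} the pairs $(\gamma_s,f_s)$ are roots. We call them the \emph{simple roots} of $\bs$. Since $\gamma_t(f_s)=-C_{ts}$, their reflections $r_s$ generate $W=W(\g)\subset P$ by Lemma \ref{l:cox}. For $Q_m(\g)$, formula \eqref{e:refl} for $r_s$ is the formula for $R(s)$ in \cite[\S3.3]{IIO}, and $L=L(\bs)$ is the span of the root lattice.

\begin{lem}\label{l:K}
If $m$ is non-resonant, then $K=L$ for both quivers.
\end{lem}

\begin{proof}
For $Q_m(\g)$, a vector $\gamma$ lies in $\ker\ve$ if and only if $\gamma(\tau_i^s)$ is independent of $i$ for each $s$. Decompose the complexified kernel under the rotation $i\mapsto i+1$. For an eigenvector $\gamma(A_i^s)=\zeta^ib_s$ we get
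\[
\gamma(\tau_i^s)=-\zeta^i\,(C(\zeta)b)_s .
\]
So only $\zeta=1$ contributes, and it contributes $L$.

For $\widehat Q_m(\g)$, the rows at $u_1,u_2$ give
\[
\gamma(A_{u_1})=-\gamma(A_{u_2})=\sum_ss\,\gamma(A_0^s/A_1^s).
\]
Hence $A_{u_1}A_{u_2}$ has degree zero, and the other rows reduce to those of $Q_m(\g)$. So $\gamma$ is constant on each cycle, and therefore vanishes at $u_1,u_2$.
\end{proof}

We use Vinberg's trichotomy \cite[Theorem 4.3]{Kac} in the following form, with inequalities between real vectors taken entrywise.
\begin{enumerate}
\item[(Fin)] In finite type, $C^Tx\ge0$ implies $x\ge0$.
\item[(Aff)] In affine type, $C^Tx\ge0$ implies $C^Tx=0$.
\item[(Ind)] In indefinite type, $C^Tx\ge0$ and $x\ge0$ imply $x=0$. Moreover $C^Tb<0$ for some $b>0$.
\end{enumerate}

\subsection{Comparison of two standard seeds}
Let $\bs$ be a standard seed for $\g$. Let $\bt$ be a standard seed of the same length $m$ in the same mutation class, possibly for another Cartan matrix and orientation. Write $Z_\bt$ for the product of all variables of $\bt$.

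\begin{prop}\label{p:roots}
If $L(\bt)=L(\bs)$, then $w\bt$ and $\bs$ have the same set of simple roots for some $w\in W$.
\end{prop}

\begin{proof}
The group $W$ preserves $L$. So we may replace $\bt$ by a $W$-translate for which the positive integer $Z_\bt(\one_\bs)$ is minimal. By \eqref{e:refl} and $f_s(\one_\bs)=m$,
\[
Z_{r_s\bt}(\one_\bs)=m^{\gamma_s(Z_\bt)}Z_\bt(\one_\bs).
\]
Thus $\gamma_s(Z_\bt)\ge0$ for all $s$.

An element of $L$ is constant on the cycles of $\bs$ and on those of $\bt$. Since $m\ge2$, it cannot be of the form $e_j-e_i$ in either seed. Lemma \ref{l:sign} now shows that $\gamma_s\ge0$ on the cluster of $\bt$, that is, $L_+(\bs)\subset L_+(\bt)$.

Let $(\gamma',f')$ be a simple root of $\bt$. By the same lemma, $\gamma'$ or $-\gamma'$ lies in $L_+(\bs)$. The latter is impossible because $-\gamma'\notin L_+(\bt)$. Hence the two cones coincide, and so do their primitive generators. As a root is determined by its grading, the simple roots coincide.
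\end{proof}

\begin{prop}\label{p:rigid}
Suppose that $\bs$ and $\bt$ have the same set of simple roots. Then $\bs=\bt$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\g$ is of indefinite type;
\item[(b)] $\g$ is affine and $m$ is non-resonant;
\item[(c)] $m$ is non-resonant and $\bt=\phi\bs$ with $\phi\in P$.
\end{enumerate}
\end{prop}

\begin{proof}
We evaluate the variables of $\bs$ at $a=\one_\bt$. Put
\[
x_s=\sum_i\log A_i^s(a),\qquad y=\log(A_{u_1}A_{u_2})(a),
\]
with $y=0$ for $Q_m(\g)$. By Lemma \ref{l:unit}, every variable of $\bs$ is at least $1$ at $a$, so $x\ge0$ and $y\ge0$.

The function $f_s$ is also a sum of $m$ monomials in $\bt$, so $f_s(a)=m$. The $m$ positive numbers $\tau_i^s(a)$ therefore have arithmetic mean $1$, and their product is at most $1$. By \eqref{e:tau} this reads
\begin{equation}\label{e:amgm}
(C^Tx)_s\ \ge\ s\,d_s\,y\ \ge\ 0\qquad(s\in S).
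\end{equation}
The first inequality is an equality only if $\tau_i^s(a)=1$ for all $i$.

In case (a), (Ind) gives $x=0$, and then $y=0$. All variables of $\bs$ equal $1$ at $\one_\bt$, so $\bs=\bt$ by Lemma \ref{l:unit} and (F2).

In the other two cases we claim that the vector $\gamma=(\log A_k(a))_k$ lies in $L$. In case (b), (Aff) gives equality throughout \eqref{e:amgm}. So $y=0$ and all $Y_i^s(a)=1$, and the claim follows from Lemma \ref{l:K} for $Q_m(\g)$. In case (c), the two seeds have the same functions $Y_k$. Again all $Y_k(a)=1$, and Lemma \ref{l:K} applies.

Thus $a=e^\gamma\one_\bs$ with $\gamma\in L_+(\bs)=L_+(\bt)$. By \eqref{e:flow},
\[
1=Z_\bt(a)=e^{\gamma(Z_\bt)}Z_\bt(\one_\bs)\ \ge\ Z_\bt(\one_\bs).
\]
So all variables of $\bt$ equal $1$ at $\one_\bs$, and $\bs=\bt$.
\end{proof}

\subsection{The non-resonant case}
For either quiver, let $\Aut^\circ$ be the group of automorphisms permuting the cycles. It permutes the simple roots, so it normalizes $W$. It meets $W$ trivially, because only the identity of $W$ preserves $L_+(\bs)$. An automorphism of the quiver preserves $L$ if and only if it lies in $\Aut^\circ$.

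\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:K}, every $\phi\in\Gamma$ preserves $L=K$. Apply Proposition \ref{p:roots} to $\bt=\phi\bs$. If $\g$ is of infinite type, Proposition \ref{p:rigid} gives $w\phi\bs=\bs$ for some $w\in W$. This proves (2).

If $\phi\in P$, case (c) gives the same conclusion in every type. Then $w\phi$ is an automorphism of the quiver fixing each $Y_k$, so it sends each vertex to itself or to a twin. But $\bs$ has no twins, since no vector $e_j-e_i$ lies in $L=K$. Hence $w\phi=1$, which proves (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
(1) Choose an acyclic Coxeter quiver and a prime $m>n+1$. The proof above gives $\Gamma_{\widehat Q_m(\g)}=W\rtimes\Aut^\circ$. An element of $\Aut^\circ$ preserves $\{u_1,u_2\}$ and the arrow between them, so it fixes both vertices. The multiplicities of the arrows at $u_1$ force it to fix each $v_0^s$. It therefore fixes each cycle pointwise.

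(2) The Coxeter polynomial of $E_{10}$ is Lehmer's polynomial
\[
z^{10}+z^9-z^7-z^6-z^5-z^4-z^3+z+1,
\]
which is irreducible and not cyclotomic \cite{McM}. So every $m$ is non-resonant. An automorphism of $Q_m(E_{10})$ permutes the simple roots, and so induces an automorphism of $C$, which must be trivial. Hence it rotates each cycle. For $s\to t$, the only arrows from $I_s$ to $I_t$ are $v_i^s\to v_i^t$, so all these rotations agree. The common rotation fixes the simple roots and commutes with $W$.

(3) By Lemma \ref{l:K}, $|S|=\dim K=|S'|$, and counting vertices gives $m=m'$. Now apply Propositions \ref{p:roots} and \ref{p:rigid}.
\end{proof}

\begin{remark}\label{r:B2}
For $\g=B_2$ we have $\chi=1+z^2$, so $m=2$ is non-resonant. The quiver is a weighted oriented square $1\to2\to3\to4\to1$. Mutation at $2$ creates a double arrow from $1$ to $3$. In this seed $(1\,3)\circ\mu_1$ is a mutation loop of infinite order. So Theorem \ref{t:main}(2) does not extend to finite type.
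\end{remark}

\subsection{Indefinite type with arbitrary $m$}

\begin{lem}\label{l:index}
If $\g$ is of indefinite type and $W_1\subset W$ has finite index, then $\sum_{w\in W_1}(w-1)K=L$.
\end{lem}

\begin{proof}
The sum $L_1$ is contained in $L$ by \eqref{e:refl}. We may assume that $W_1$ is normal, so that $L_1$ is $W$-stable. If $\gamma(f_s)\ne0$ for some $\gamma\in L_1$ and some $s$, then $\gamma_s\in L_1$ by \eqref{e:refl}. Repeating this along the connected Dynkin diagram gives $L_1=L$.

Otherwise $L_1$ vanishes on all $f_s$. By (Ind) there is $\gamma\in L$ with $\gamma(f_s)>0$ for all $s$. For $w\in W_1$ we then have $\gamma(w^{-1}f_s)=\gamma(f_s)>0$. So every $w^{-1}\alpha_s$ is a positive root, and $w=1$. This contradicts the infinitude of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
(1) The root lattice is saturated in $Z(\mathcal X)$, so it has the same stabilizer as $L$. By Propositions \ref{p:roots} and \ref{p:rigid}(a), this stabilizer is $W\rtimes\Aut^\circ$. It normalizes $W$, and it contains the normalizer of $W$ by Lemma \ref{l:index}. An element acting trivially on $K$ preserves $L_+(\bs)$, so it lies in the finite group $\Aut^\circ$.

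(2) Suppose that $W$ has finite index in $P$, and let $\phi\in\Gamma$. Since $P$ is normal, $W\cap\phi W\phi^{-1}$ has finite index in both $W$ and $\phi W\phi^{-1}$. Lemma \ref{l:index} gives $\phi L=L$. Hence $\Gamma=W\rtimes\Aut^\circ$ and $\Aut Q_m(\g)=\Aut^\circ$.

By \eqref{e:tau}, two vertices of one cycle are never twins. A transposition of vertices in different cycles is not in $\Aut^\circ$. So $\bs$ has no twins, $P\cap\Aut^\circ=1$, and $P=W$.

(3) Take the simply-laced Coxeter quiver with vertices $o,p_j,q_j$ $(j\in\Z_m)$ and arrows
\[
p_j\to q_j,\qquad p_j\to q_{j+1},\qquad p_j\to o.
\]
It is acyclic. It properly contains $A^{(1)}_{2m-1}$, so it is of indefinite type. In $Q_m(\g)$ the arrows
\[
v_j^{p_j}\to v_j^{q_j}\to v_{j-1}^{p_{j-1}}\qquad(j\in\Z_m)
\]
form a chordless oriented cycle of length $2m$. Let $\gamma$ be its indicator vector. From \eqref{e:tau},
\[
\gamma(\tau_i^{p_j})=\gamma(\tau_i^{q_j})=0,\qquad\gamma(\tau_i^o)=1
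\]
for all $i,j$, so $\gamma\in K$. As $\ve$ is skew-symmetric, the product of the $Y_k$ around this cycle is $1$. The equations for the $M_i$ in Lemma \ref{l:cycle} can therefore be solved successively around the cycle, and normalized by a common Laurent monomial. So $\gamma$ belongs to a root. Its reflection is not in $W$, since $\gamma\notin L$ while $(w-1)K\subset L$ for $w\in W$. Thus $P\ne W$.
\end{proof}

\section{The peripheral subgroup of a primitive quiver}\label{s:4}

\subsection{Chambers and walls}
Assume that the quiver is primitive. Matrix mutation preserves the greatest common divisor of each row and each column, so all seeds are primitive. Equal rows have positively proportional columns, which must then be equal. So $Y_i=Y_j$ already implies that $i,j$ are twins. Each $1+Y_k$ is prime in $\cO(\bt)$, and it divides $1+Y_l$ only if $Y_l=Y_k^{\pm1}$.

Being equal or twins is an equivalence relation on vertices. Mutation at $l$ does not change this relation on $I\setminus\{l\}$. The new twins of $l$ are the vertices $j$ with $Y_j=Y_l^{-1}$.

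\begin{definition}
An \emph{ordered seed} is a seed with a total order on each twin class. A mutation at $l$ is \emph{admissible} if $l$ is first in its class. After such a mutation we place $l$ first in its new class and keep all other comparisons. A \emph{chamber} is an equivalence class of ordered seeds under admissible mutations.

A \emph{wall} of a chamber $\cC$ is a root $(e_j-e_i,A_i/A_j)$, where $j$ is the immediate successor of $i$ in some ordered seed of $\cC$.
\end{definition}

The group $\Gamma$ acts on the set of chambers. Theorem \ref{t:general}(1) is contained in the following.

\begin{thm}\label{t:chamber}
Let $(\gamma_a,f_a)_{a\in\Pi}$ be the distinct walls of a chamber $\cC$.
\begin{enumerate}
\item The matrix $\widetilde C_{ab}=-\gamma_a(f_b)$ is a generalized Cartan matrix, and the reflections $r_a$ generate its Weyl group $\widetilde W$.
\item We have $P=\widetilde W$, and this group acts simply transitively on the chambers. Hence $\Gamma=P\rtimes\mathrm{Stab}_\Gamma(\cC)$.
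\item The action of $P$ on $K$ is faithful.
\end{enumerate}
\end{thm}

The proof is given in \S\ref{ss:proof}.

\subsection{The valuations of a chamber}
Let $D(\bt)$ be the set of discrete valuations of $\cF$ defined by the prime elements of $\cO(\bt)$. For a vertex $k$ of an ordered seed $\bt$, let $J(k)$ be the set of vertices $j\le k$ in its class. There are no arrows among them. Let $\bt_k$ be obtained by mutating once at each. Its new variables are
\[
B_j=\pi M/A_j\quad(j\in J(k)),\qquad\pi=1+Y_k,
\]
where $M$ is a monomial in the variables outside the class.

The element $\pi$ is prime in both $\cO(\bt)$ and $\cO(\bt_k)$, and these rings agree once $\pi$ is inverted. So $D(\bt_k)\setminus D(\bt)$ consists of one valuation $\nu_k$. It takes the value $1$ on $A_j$ for $j\in J(k)$, and $0$ on the other variables of $\bt$. Put
\[
V(\bt)=D(\bt)\cup\bigcup_kD(\bt_k)=D(\bt)\sqcup\{\nu_k\mid k\in I\}.
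\]

\begin{prop}\label{p:V}
The set $V(\bt)$ depends only on the chamber of $\bt$.
\end{prop}

\begin{proof}
Let $\bt'=\mu_l\bt$ be an admissible mutation. Its inverse is admissible too, so it suffices to show $V(\bt)\subset V(\bt')$. We have $\bt=\bt'_l$ and $\bt_l=\bt'$. If $k\neq l$ and $Y_k=Y_l^{\pm1}$, then $\bt_k=\bt'_k$. For the remaining $k$, the set $J=J(k)$ is the same in both seeds, and we show that $\nu=\nu_k$ lies in $D(\bt'_k)$. Put $e=\ve_{kl}$.

If $e=0$, then $\bt_k'=\mu_l\bt_k$. The Laurent rings of $\bt_k$ and $\bt_k'$ agree after inverting $1+Y_l$, which is prime to $\pi$. So $\nu\in D(\bt_k')$.

Suppose that $e\ne0$, and write a bar for residues at $\nu$. The residue field is the purely transcendental extension $E(\bar B_j\mid j\in J)$ of $E=\C(\bar A_i\mid i\notin J)$. The Laurent monomial $T=Y_l^{-\sgn e}$ has $\nu(T)=|J|\,|\ve_{lk}|\ge1$. By \eqref{e:mut},
\[
A'_l=(1+T)N/A_l,\qquad Y'_k=Y_k(1+T)^{-e},
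\]
where $N$ is a monomial in the variables outside $J\cup\{l\}$. Hence the variables of $\bt'$ outside $J$ are $\nu$-units, and their residues generate $E$.

The other variables of $\bt'_k$ are
\[
B'_j=UB_jM'/M\quad(j\in J),\qquad U=(1+Y'_k)/\pi,
\]
where $M'$ is a monomial in the variables of $\bt'$ outside $J$. Since $\bar Y_k=-1$, we have $\bar U=1+e\,\overline{T/\pi}$. If $\nu(T)\ge2$, this equals $1$. If $\nu(T)=1$, then $J=\{k\}$ and $A_k$ occurs in $T$ with exponent one, so $\bar U=1+c/\bar B_k$ with $c\in E$. In both cases
\[
\bar B'_j=c'(\bar B_j+c)\qquad\text{for some }c\in E,\ c'\in E^*.
\]

So all variables of $\bt_k'$ are $\nu$-units, and their residues generate a field of transcendence degree $|I|-1$. The prime ideal $\{\nu>0\}$ of $\cO(\bt_k')$ therefore has height one, which means $\nu\in D(\bt_k')$.
\end{proof}

\subsection{Proof of Theorem \ref{t:chamber}}\label{ss:proof}
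Write $V$ for the set of valuations of $\cC$.

(1) If $\nu(F)=0$ for all $\nu\in V$, then $F$ is constant. Indeed, $F$ is a scalar times a Laurent monomial in a seed of $\cC$, and the $\nu_k(F)$ are the partial sums of its exponents along the twin classes.

Let the wall $a$ arise from consecutive twins $i<j$ of $\bt\in\cC$. Then $\nu_i(f_a)=1$, and all other valuations in $V$ vanish on $f_a$. By the previous paragraph and Lemma \ref{l:sign}, distinct walls single out distinct elements of $V$. So the $f_a$ are multiplicatively independent.

Let $b\ne a$. Then $f_b$ is non-negative on $V$, and $\nu_i(f_b)=0$. Let $\Theta$ be the twin class of $i$ in $\bt$, let $\pi=1+Y_i$, and expand
\[
f_b=\sum_{u\in\Z^\Theta}F_uA^u
\]
with $F_u$ Laurent polynomials in the other variables. Substituting $A_l=\pi M/B_l$ for $l\le k$ shows that
\[
\nu_k(f_b)=\min_u\Bigl(\ord_\pi F_u+\sum_{l\le k}u_l\Bigr)\qquad(k\in\Theta).
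\]
Choose $u$ attaining the minimum $0$ for $k=i$. The expression in parentheses is non-negative for $k=j$, so $u_j\ge0$. It is also non-negative when the sum stops just before $i$, so $u_i\le0$. By homogeneity, $\gamma_a(f_b)=u_j-u_i\ge0$.

If $\gamma_a(f_b)=0$, then $r_af_b=f_b$. Lemma \ref{l:sign} gives $r_a\gamma_b=\gamma_b$, that is, $\gamma_b(f_a)=0$. So $\widetilde C$ is a generalized Cartan matrix, and Lemma \ref{l:cox} applies.

(2) Any two ordered seeds are connected by admissible mutations and exchanges of consecutive twins in the order. Such an exchange, made in a seed of $w\cC$, applies the reflection of a wall of $w\cC$. It therefore leads to a chamber $wr_a\cC$. So the subgroup $\widetilde W\subset P$ is transitive on chambers.

It remains to show that an element $\phi\in P$ preserving $\cC$ is trivial. Let $\bt\in\cC$. We have $\nu_k(Y_l)=|J(k)|\,\ve_{lk}$, and no column of $\ve$ vanishes. Therefore
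\[
D(\bt)=\{\nu\in V\mid\nu(Y_l)=0\text{ for all }l\}.
\]
So $\phi$ preserves $D(\bt)$, and hence $\cO(\bt)$. By Lemma \ref{l:unit} and (F2), it is an automorphism of the quiver of $\bt$. It fixes each $Y_l$, so it preserves each twin class. It also preserves the orders, because twins satisfy $i<j$ exactly when $A_i/A_j$ is non-negative on $V$. Thus $\phi=1$.

(3) In a seed $\bt\in\cC$, take $F=\prod A_k^{n_k}$ with positive exponents that increase strictly along each twin class. Each $f_a$ is non-negative on $V$. So in $\bt$ the wall $a$ is of type (i) in Lemma \ref{l:sign}, or of type (iii) with $i<j$. In either case $\gamma_a(F)>0$. An element $w\ne1$ sends some simple coroot $\alpha_a^\vee$ to a negative coroot. Then $(w\gamma_a)(F)<0$, so $w\gamma_a\neq\gamma_a$.
\qed

\subsection{Application to $Q_m(\g)$}

\begin{proof}[Proof of Theorem \ref{t:general}(2)]
For $m\ge3$, the arrows $v_i^s\to v_{i+1}^s$ put an entry $\pm1$ in every row and column. So $Q_m(\g)$ is primitive.

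Let $m\ge4$. On $I_s$, the row of $v_i^s$ is $e_{i+1}-e_{i-1}$, while the row of a vertex outside $I_s$ is a multiple of some $e_j-e_{j+1}$. So the standard seed $\bs$ has no twins. Let $\cC$ be its chamber. Every wall of $\cC$ is then of type (i) in $\bs$, in the sense of Lemma \ref{l:sign}.

Choose a neighbour $t$ of $s$. As a polynomial in the variables $A_i^t$, the potential $f_s$ is a diagonal form of degree $-C_{ts}$ in $m\ge3$ variables with unit coefficients. Hence it is irreducible in $\cO(\bs)$.

On the other hand, every root is a wall of some chamber, and so is a $P$-translate of a wall of $\cC$. Thus $f_s=\prod_af_a^{n_a}$, where $\sum n_a\alpha_a$ is a real root of $\widetilde C$. The $n_a$ have a common sign and the $f_a$ are non-units of $\cO(\bs)$, so irreducibility forces $f_s=f_a$ for some $a$. Therefore the simple roots of $\bs$ are walls of $\cC$, and $C$ is a principal submatrix of $\widetilde C$.

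Let $(\gamma,f)$ be any other wall, and put $x_s=\sum_i\gamma(A_i^s)$. Then $x\ge0$ and $x\ne0$. By Theorem \ref{t:chamber}(1),
\[
0\le m\,\gamma(f_s)=\sum_i\gamma(\tau_i^s)=-(C^Tx)_s\qquad(s\in S).
\]
In finite type this contradicts (Fin), so $\widetilde C=C$. In affine type, (Aff) gives $\gamma(f_s)=0$ for all $s$, so $C$ is a direct summand of $\widetilde C$.
\end{proof}

\begin{remark}
The bound $m\ge4$ is needed. For $Q_3(A_2)$ with $s\to t$, formula \eqref{e:tau} gives $Y_i^s=Y_{i-1}^t$. The transposition of these twins is peripheral and does not lie in $W(A_2)$.
\end{remark}

\end{document}
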